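\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{{\cal H}}
\newcommand{\ep}{\epsilon}
\newcommand{\ff}{{\sf f}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\thesubsubsection}{\arabic{subsubsection}}

\begin{document}

\title{Anyons on Domain Walls in Exceptional ${\cal N}=1$\\ Super Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We refine the count of BPS domain walls in ${\cal N}=1$ super Yang-Mills theory
to a calculation of the action of the modular group on the wall ground states,
for all walls of all exceptional gauge groups. We assume that the walls are
gapped, with ground states that persist as the torus is enlarged, and that their
junctions are chiral, as proposed by Gaiotto for SU($N$). The states then form an
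exterior algebra with one generator for each node of the affine Dynkin diagram.
We show that consistency fixes the spin of every generator. From the spins we
reconstruct the modular data of all walls of $F_4$ and of several walls of $E_6$,
$E_7$ and $E_8$. Both of the exotic rank 10 fermionic topological orders found by
Cho, Kim, Seo and You appear, on 4-walls.
\end{abstract}

\section{Introduction}

Pure ${\cal N}=1$ super Yang-Mills (SYM) theory with a simple, simply connected
gauge group $G$ has $h$ massive vacua, where $h$ is the dual Coxeter number. Two
vacua that are $k$ steps apart are joined by a BPS domain wall \cite{DS}, the
$k$-wall. One can wrap the wall on a torus, remove its translational multiplet,
and count the ground states. For SU($N$), Ritz, Shifman and Vainshtein \cite{RSV}
did this by adding quarks. The wall then acquires a Grassmannian $G(k,N)$ of
moduli, with Witten index $\binom{N}{k}$. This confirmed the count of Acharya and
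Vafa \cite{AV}, whose formula for general $G$ is, in a convenient sign convention,
\begin{equation}
 \sum_k \nu_k z^k=\prod_{i=0}^{r}\left(1-z^{a_i}\right). \label{index}
\end{equation}
Here the $a_i$ are the comarks of the affine Dynkin diagram.

The index does not say what lives on the wall once the torus is removed. For
SU($N$) the accepted answer is the Chern-Simons theory U($k$)$_{N-k,N}$ \cite{AV},
which is connected to the Grassmannian model by varying the quark mass \cite{BBBB}.
For other groups the most complete results are those of Delmastro and Gomis
\cite{DG}, building on \cite{GKS,CHO}. They twisted the index by global symmetries.
They also proposed a spin topological field theory (TQFT) for each wall of the
classical groups and of $G_2$, and the theory $G_{-1}$ for the 1-wall of any group.
Cox \cite{Cox} recovered the counting semiclassically for all $G$ and made one
further proposal, for the 6-wall of $E_6$, to which we return in Sec.~V.
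To our knowledge the other walls of $F_4$, $E_6$, $E_7$ and $E_8$ have not been
identified. Guessing a Chern-Simons theory and comparing indices is of limited use
here, since $F_4$ and $E_8$ have no symmetry to twist by.

In this paper we use the symmetries of the torus instead. Let $\HH_k$ be the space
of ground states of the $k$-wall with periodic boundary conditions. We make two
dynamical assumptions.
\begin{itemize}
\item[(A)] Apart from its translational multiplet, each wall has a single gapped
vacuum. This is a unitary spin TQFT whose only Abelian anyons are those required
by the center of $G$. The space $\HH_k$ evolves continuously from a small torus to
a large one.
\item[(B)] The gapless modes on a BPS junction of three walls all move in the
direction of the preserved supercharge. The product of wall states defined by the
junction also evolves continuously with the size of the torus.
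\end{itemize}
The first is the picture that underlies the comparisons in \cite{DG,Cox}. Its clause
on Abelian anyons is needed only to tell Fibonacci anyons from semions. The second
extends Gaiotto's description of SU($N$) junctions by chiral cosets \cite{Gaiotto}.
We do not prove either assumption. Our results follow from them, from the standard
description of SYM on a small torus, and from the theorems quoted below.

The main result is that, as a representation of the modular group,
\begin{equation}
 \bigoplus_k \HH_k=\Lambda^*\Big(\bigoplus_a V_a\Big), \label{ext}
\end{equation}
where $V_a$ has degree $a$ and has one basis vector $\psi_i$ for each node with
$a_i=a$. The Dehn twist acts as $T\psi_i=e^{2\pi i\ep_i}\psi_i$, with the
\emph{spins} $\ep_i$ of Table~\ref{spins}. The index (\ref{index}) thus becomes the
$n=0$ member of the family
\begin{equation}
 \sum_k z^k\,{\rm Tr}_{\HH_k}(-1)^F T^n
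 =\prod_{i=0}^r\left(1-z^{a_i}e^{2\pi i n\ep_i}\right). \label{main}
\end{equation}
The Ramond anyons of the $k$-wall are labelled by the sets $I$ of nodes with total
comark $k$. Their spins are $\sum_{i\in I}\ep_i$, up to a constant on each wall.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|cccccc}
$G$ & unit & $a=1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
$G_2$ & 1/120 & 4, 76 & 35 \\
$F_4$ & 1/120 & 1, 49 & 10, 100 & 35\\
$E_6$ & 1/24 & 0, 8, 8 & 1, 17, 17 & 4\\
$E_7$ & 1/48 & 0, 12 & 1, 25, 28 & 4, 40 & 10\\
$E_8$ & 1/120 & 0 & 1, 49 & 4, 76 & 10, 100 & 20 & 35
\end{tabular}
\caption{The spins $\ep_i$ of the generators, modulo 1.}\label{spins}
\end{table}

When there are few states, the spins determine the dimensions, twists and
$S$-matrix of the ordinary (Neveu-Schwarz) anyons. This gives Table~\ref{tqfts}.
The $(h-k)$-wall is the time reverse of the $k$-wall, so the list is complete for
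$F_4$, where $h=9$. The theories ${\cal X}$ and ${\cal Y}$ were found in a search
for fermionic modular data \cite{CKSY}, and were later realized using centers of
near-group categories \cite{RSZ}. We know of no Chern-Simons description of either.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
$G$ & $k=2$ & $k=3$ & $k=4$\\ \hline
$F_4$ & SO(3)$_{-5}$ & SO(3)$_9$ & ${\cal X}$\\
$E_6$ & U(1)$_3\times$SO(3)$_3$ & --- & U(1)$_{-3}\times{\cal Y}$\\
$E_7$ & U(1)$_3$ with charge conjugation gauged & --- & ---\\
$E_8$ & Fib & Fib$\,\times\,$SO(3)$_3$ & $\overline{\cal X}$
\end{tabular}
\caption{Worldvolume theories, identified by their modular data up to invertible
factors. SO(3)$_n$ means SU(2)$_{2n}/\Z_2$. Fib is the Fibonacci theory, whose
chirality we do not fix. A dash means that we determine only the representation
(\ref{ext}).}\label{tqfts}
\end{table}

In Sec.~II we derive (\ref{ext}) and the constraints that follow from rotations of
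the torus. The spins are determined in Sec.~III, and the worldvolume theories in
Sec.~IV. Sec.~V contains checks, a closed formula for the spins, and the questions
that remain.

\section{From the index to the modular group}

\subsection{Junctions}

On a small torus SYM reduces to an ${\cal N}=(2,2)$ sigma model on the space of flat
connections. The homogeneous coordinates of this space are Weyl invariant theta
functions, which form a polynomial ring on generators $X_i$ of level $a_i$
\cite{Looijenga,FMW}. The walls become solitons. Their states form the Koszul dual
of this ring, an exterior algebra on fermions $\psi_i$ of degree $a_i$
\cite{HIV,AV,DG}. The center of $G$ acts on the fermions through the congruence
classes of the nodes along one cycle, and through the diagram symmetry along the
other. The product in the algebra is the amplitude for two solitons to join into a
third \cite{GMW}.

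On a large torus of modulus $\tau$, the same amplitude is the partition function of
the junction. Its components in the anyon bases are
\begin{equation}
 m_{xy}^{\,z}={\rm Tr}_{xy\bar z}\,(-1)^F
 e^{2\pi i\tau(L_0-c_L/24)}e^{-2\pi i\bar\tau(\bar L_0-c_R/24)},
\end{equation}
where the trace is over the sector on which the three anyons end. Supersymmetry
keeps only states with $\bar L_0=c_R/24$, and (B) sets $L_0=c_L=0$. Hence $m$ is
independent of $\tau$. Modular covariance then says that the product
$\HH_k\otimes\HH_l\to\HH_{k+l}$ commutes with $S$ and $T$.

The modular action is unitary and preserves fermion parity. We can therefore define
$V_a$ as the orthogonal complement in $\HH_a$ of the products of lower states, and
(\ref{ext}) follows. The shift
\begin{equation}
 \ep_i\to\ep_i+\lambda a_i \label{shift}
\end{equation}
changes $T$ by an overall phase on each wall, so we may choose $\lambda$ freely.

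As a check, the wave functions of U($k$)$_{N-k,N}$ and Sp($k$)$_{N+1-k}$ are Slater
determinants of $k$ one-particle theta functions. The known walls of SU($N$) and
Sp($N$) thus have the form $\HH_k=\Lambda^k\HH_1$.

\subsection{Rotations}

The square and hexagonal tori are invariant under rotations by $\pi/2$ and $\pi/3$.
The eigenvalues of these rotations are discrete, so by (A) they do not depend on
the volume. At large volume the rotations act as $S$ and $U=ST$, up to a phase on
each wall \cite{Zhang}. All these operators respect the product, so the phases are
$k$-th powers of fixed numbers. The relation $S^2=U^3$ also holds for the rotations,
so the phases can be absorbed into (\ref{shift}).

At small volume, take the coordinate $A_{\bar z}$ to have angular momentum 1.
A generator $X_i$ that is a Jacobi form of weight $w_i$ then has angular momentum
$-w_i$. The supercharge $Q$ that acts as the Koszul differential annihilates
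$A_{\bar z}$ and maps $A_z$ to a gaugino, so it has angular momentum $+1/2$. The
Koszul generator $\xi_i$, defined by $Q\xi_i=X_i$, therefore carries $-w_i-1/2$.
The $\psi_i$ are the $\xi_i$ or their duals, depending on the orientation of the wall.
We fix the orientation so that the eigenvalues of $S$ and $U$ on $V_a$ are
$e^{-i\pi(w_i+1/2)/2}$ and $e^{-i\pi(w_i+1/2)/3}$. Taking the determinant of
$T=S^{-1}U$ gives
\begin{equation}
 \sum_{a_i=a}\ep_i=\sum_{a_i=a}\left(\frac{w_i}{12}+\frac1{24}+\lambda a\right)
 \pmod 1. \label{sum}
\end{equation}

The weights are listed in Table~\ref{weights}. Except for $E_8$, they are given by
Wirthm\"uller's theorem \cite{Wirth}. For $E_8$ we use the description of flat
bundles by del Pezzo surfaces \cite{FMW},
\begin{equation}
 y^2=x^3+x\sum_{j=0}^4 f_ju^{4-j}+\sum_{j=0}^6 g_ju^{6-j}.
\end{equation}
Here $f_0$ and $g_0$ specify the torus, while $f_j$ and $g_j$ are coordinates of
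level $j$ and of weights 4 and 6. Shifting $u$ removes one combination of $f_1$ and
$g_1$. What remains is $g_1$ on the square torus and $f_1$ on the hexagonal one.
Both cases are described by weight 10.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc|c}
$G$ & $a=1$ & 2 & 3 & 4 & 5 & 6 & $\lambda$\\ \hline
$G_2$ & $0,-2$ & $-6$ &&&&& $3/8$\\
$F_4$ & $0,-2$ & $-6,-8$ & $-12$ &&&& $3/4$\\
$E_6$ & $0,-2,-5$ & $-6,-8,-9$ & $-12$ &&&& $-7/24$\\
$E_7$ & $0,-2$ & $-6,-8,-10$ & $-12,-14$ & $-18$ &&& $-1/3$\\
$E_8$ & 10 & $4,6$ & $4,6$ & $4,6$ & 6 & 6 & $1/8$
\end{tabular}
\caption{The weights $w_i$, and our choice of $\lambda$.}\label{weights}
\end{table}

Eq.~(\ref{sum}) fixes every one-dimensional $V_a$. A two-dimensional $V_a$ is
determined by the eigenvalues of $S$, $U$ and $T$, so only the difference of its two
spins is still unknown.

\section{Spins of BPS domain walls}

\subsection{The congruence constraint}

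Gauging fermion parity in a spin TQFT gives a modular category with a distinguished
fermion $\ff$. Its anyons are Neveu-Schwarz (NS) or Ramond (R) according to their
braiding with $\ff$. We count each orbit $\{x,x\ff\}$ as one \emph{label}. There are
equally many NS and R labels. The periodic torus has one state for each R label. On
this state $T$ acts by the twist of $x$, up to a common phase, and its fermion parity
depends on whether $x\ff=x$ \cite{DG}. We use three published results.
\begin{itemize}
\item[(i)] The torus representation of a modular category has a linear lift that
factors through ${\rm SL}_2(\Z/N)$ for some $N$. The diagonal matrices of this group
act as signed permutations of the anyons \cite{NS,DLN}.
\item[(ii)] A unitary spin TQFT with at most three NS labels is of one of two types
\cite{BGNPRW}. It may be a bosonic TQFT times an invertible one, and then all
periodic states have the same parity. Otherwise it has the fusion rules of SO(3)$_3$
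or SO(3)$_5$, and both parities occur.
\item[(iii)] The unitary bosonic TQFTs with two anyons are of semion or Fibonacci
type. Those with three are of $\Z_3$, Ising or SU(2)$_5/\Z_2$ type \cite{RSW}.
\end{itemize}

Stacking with a free fermion phase exchanges the two parities, so by (i) each $V_a$
has finite projective image. If $V_a$ is two-dimensional, this image is a finite
subgroup of SO(3) generated by elements of orders 2 and 3. The order of $T$ in it
lies between 2 and 6. In units of $1/120$, the two spins are therefore
\begin{equation}
 m\pm y,\qquad 0<y<60,\qquad y\ \mbox{a multiple of 5 or of 12}, \label{my}
\end{equation}
with $m$ fixed modulo 60 by (\ref{sum}). By (ii), (iii) and (A), a wall of $G_2$,
$F_4$ or $E_8$ with exactly two states of equal parity is Fibonacci. Its spins differ
by $\pm2/5$, so $y=24$ or $36$.

We now derive a constraint that links states of opposite parity. It is a variant of
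the spectral overlap conditions of \cite{NRWW,CKSY}. Let ${\cal K}$ be the span of
the vectors $x+x\ff$, with $x$ Ramond. This is the state space for a torus with one
periodic and one antiperiodic cycle. It carries a representation of $\Gamma_0(2)$,
which is generated by $T$ and $L=ST^2S^{-1}$, with $(TL)^2=-1$. The spectrum of $T$
on ${\cal K}$ is the same as on the periodic torus. The NS labels give a second basis,
\begin{equation}
 e_\alpha=S(\alpha-\alpha\ff)/\sqrt2,\qquad Le_\alpha=t_\alpha^2e_\alpha,
\end{equation}
where $t_\alpha$ is the eigenvalue of $T$ on $\alpha$.

Let $W\subset{\cal K}$ be the subrepresentation generated by the vacuum vector $e_0$.
We call its irreducible summands \emph{blocks}. The components of $e_0$ are
proportional to quantum dimensions and never vanish, so every R spin occurs in $W$.
Moreover $e_0$ has a nonzero projection on each block, so $L$ has the eigenvalue
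$t_0^2$ in every block.

By (i), $\Gamma_0(2)$ acts through the product of a 2-group and of groups
${\rm SL}_2(\Z/p^e)$ with $p$ odd. Each block is thus a tensor product
$\pi_2\otimes\pi_3\otimes\pi_5\otimes\cdots$. Its spins consist of all combinations
of the $p$-primary components supplied by the factors. In an odd factor $L$ is
conjugate to $T^2$. Hence the $p$-component of $t_0$ is an eigenvalue of $\pi_p(T)$
in every block. This proves the following \emph{projection rule}.
\begin{quote}
On each wall, and for each odd prime $p$, there is a value $s_p$ such that replacing
the $p$-component of any R spin by $s_p$ gives again an R spin.
\end{quote}
The rule is unaffected by a common rational shift of the spins. In the units of
Table~\ref{spins}, it changes the residue modulo $p$ to $s_p$ and keeps the other
residues.

\subsection{Solution of the constraints}

Below we write $V_a$ also for its set of spins.

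\subsubsection{Gauge group $E_8$}

In units of $1/120$, Eq.~(\ref{sum}) gives
\begin{equation}
 V_1=0,\quad V_2=25\pm y_2,\quad V_3=40\pm y_3,\quad V_4=55\pm y_4,\quad
 V_5=20,\quad V_6=35.
\end{equation}
The 2-wall has $\HH_2=V_2$ and is Fibonacci, so $V_2=\{1,49\}$ or $\{61,109\}$.
In either case the two spins are odd, are equal modulo 24, and are $\pm1$ modulo 5.

The 3-wall has spins $V_2\cup V_3$. If $y_3$ is a multiple of 12, the spins in $V_3$
are even, and the rule for $p=5$ must hold in $V_2$ and $V_3$ separately. Then
$s_5=\pm1$ and $y_3=24$ or 36. If $y_3$ is a multiple of 5, the two spins in $V_3$
differ modulo 24 and cannot both project into $V_2$. Then $s_5=0$, and $V_3$ contains
the image of $V_2$. The possibilities are therefore
\begin{align}
 &V_3=\{4,76\}\ \mbox{or}\ \{16,64\}, \label{gen}\\
 &(V_2,V_3)=(\{1,49\},\{25,55\})\ \mbox{or}\ (\{61,109\},\{85,115\}). \label{exc}
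\end{align}

The 4-wall has spins $\{50\}\cup V_3\cup V_4$. In all cases $V_3\equiv1$ modulo 3.
If $s_3\neq1$, the image of $V_3$ is $V_3+40j$ with $j=1$ or 2. It does not contain
50, so it must equal $V_4$. This is impossible, since its sum is $80+80j$ while that
of $V_4$ is 110. Hence $s_3=1$. The image of 50 is then 10, which forces
\begin{equation}
 V_4=\{10,100\}.
\end{equation}
No other spin on this wall equals 50 modulo 24, so $s_5=0$. This excludes
$V_3=\{16,64\}$, whose image 40 is absent.

In both cases (\ref{exc}), the 5-wall would have spins
$\{10,20,50,100,26,56,74,104\}$. The spin 10 forces $s_5=0$, but the image of 56 is
80, which is absent. Thus $V_3=\{4,76\}$.

Finally, if $V_2=\{61,109\}$, the 6-wall would have spins
\[
 \{20,35,80,17,65,65,113,41,71,89,119\}.
\]
The spin 80 forces $s_5=0$, but the image of 71 is 95, which is absent. Thus
$V_2=\{1,49\}$.

\subsubsection{Gauge groups $F_4$ and $G_2$}

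For $F_4$, Eq.~(\ref{sum}) gives $V_1=25\pm y_1$, $V_2=55\pm y_2$ and $V_3=35$.
The 1-wall is Fibonacci, so $V_1+35=\{36,84\}$ or $\{24,96\}$. The 4-wall has spins
\begin{equation}
 \{110\}\cup(V_1+35)\cup(V_2+50).
\end{equation}
If $s_3\neq0$, the image of $V_1+35$ does not contain 110 and must equal $V_2+50$.
Their sums are $80j$ and 90, so this is impossible. Hence $s_3=0$. The image of 110
is 30, which gives $V_2=\{10,100\}$. The spin 110 then forces $s_5=0$. This excludes
$\{24,96\}$, whose image is 0, and so $V_1=\{1,49\}$.

For $G_2$ we have $V_2=35$ and $V_1=40\pm y_1$, with $y_1=24$ or 36. The two choices
are related by $\lambda\to\lambda+1/2$.

\subsubsection{Gauge group $E_6$}

The three states in $V_1$ have distinct center charges, and so do those in $V_2$.
The Dehn twist preserves the charge, while the central element $S^2$ reverses it.
The two charged states therefore have equal spin. Their antisymmetric combination
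spans a one-dimensional representation, which is the generator of odd weight.

In units of $1/24$, the summand in (\ref{sum}) is $2w_i+1-7a$. The charged spins are
thus $-16\equiv8$ in $V_1$ and $-31\equiv17$ in $V_2$. The sums over $V_1$ and $V_2$
are 16 and 11 modulo 24, so the neutral spins are 0 and 1. Lastly $V_3=-44\equiv4$.

\subsubsection{Gauge group $E_7$}

We use units of $1/48$. The sums (\ref{sum}) over $V_1,\ldots,V_4$ are $12$, $6$,
$44$ and $10$.

For odd degree, the center operators on the two cycles anticommute. Any such
representation is then the two-dimensional Weil representation times a multiplicity
space. The determinant on the multiplicity space is a character of the modular group,
and so is fixed by rotation eigenvalues. It follows that the sum of the spins over
the center-neutral states is independent of the volume. We can compute it from the
affine characters, which are a basis of theta functions. In our orientation a
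character of dimension $\Delta$ has spin $c/24-\Delta$.

At level 1 the neutral and charged characters have spins 14 and $-22$. At level 3,
where $c=19$, the six neutral weights have Casimirs $0,36,56,60,72,84$, and $\Delta$
is the Casimir divided by 42. Their spins sum to $-124$. From this we subtract the
neutral cubic monomials in the level 1 generators, which give $42-30=12$. We also
subtract the neutral products of a level 1 and a level 2 generator. These give
$28-22-96=-90$, where $-96=4(-6-8-10)$ is the sum over the level 2 generators. The
neutral generator of level 3 is left with $-46$. Adding $1/24+\lambda a$ to 14 and
to $-46$ gives the neutral spins 0 and 4. Hence
\begin{equation}
 V_1=\{0,12\},\qquad V_3=\{4,40\}.
\end{equation}

To find $V_2$, consider the 2-wall. Here the center operators commute, and the center
line $b$ can be taken to be a boson. The state $\Lambda^2V_1$, of spin 12, has the
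same center charge as exactly one state of $V_2$, whose spin we call $\ep$. These two
states have opposite parity, so each is an R label fixed by fusion with $b$. Fixed
labels are neutral under $b$. The other two labels are therefore charged. They are
exchanged by $b$, and their spins differ by $1/2$.

Fusion with $b$ thus has trace 2 on ${\cal K}$. Applying $S$, we find that the
$b$-charge has trace 2 over the four NS labels, so three of them are neutral. These
are $1$, $b$ and a third label $X$. We must have $bX=X$, since $X\ff$ has the opposite
twist. Condensing $b$ splits $X$ and leaves a theory with three NS labels, the two
nontrivial ones having equal dimension. By (ii) and (iii) this is the $\Z_3$ theory
U(1)$_{\pm3}$. The 2-wall is obtained from it by gauging charge conjugation.

The R spins of the $\Z_3$ theory take two values, which differ by $1/3$. They descend
from the two neutral R labels, so $\ep=12\pm16$. With the sum rule, this gives
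$V_2=\{1,25,28\}$ or $\{17,41,44\}$. In the second case the 3-wall would have spins
$\{5,8,17,29,41,44\}\cup\{4,40\}$. This violates the rule for $p=3$: the choice
$s_3=2$ sends 4 to 20, the choice $s_3=1$ sends 17 to 1, and no spin is a multiple
of 3. Thus $V_2=\{1,25,28\}$.

The modular group permutes the three center characters in $V_2$. So $V_2$ is induced
from a character of $\Gamma_0(2)$, and it is determined by these spins. This completes
the derivation of Table~\ref{spins}.

\section{The worldvolume theory}

\subsection{Reconstruction from the spins}

The NS modular data consist of the squared twists $\theta_\alpha^2=t_\alpha^2/t_0^2$
and a unitary matrix $\hat S$. The quantum dimensions are
$d_\alpha=\hat S_{0\alpha}/\hat S_{00}\geq1$. The relation $(ST)^3=S^2$ gives
\begin{equation}
 \hat S_{\bar\alpha\beta}=t_\alpha t_\beta\,\langle e_\alpha,Te_\beta\rangle .
 \label{Shat}
\end{equation}
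It therefore suffices to find the blocks and the position of the basis $e_\alpha$
within them. We follow the method of \cite{NRWW,CKSY}.

On $W$, the matrix $\hat S$ is a direct sum of real symmetric involutions, one for
each block. With $\varphi=(1+\sqrt5)/2$, the blocks of odd level that we need give,
up to sign,
\begin{equation}
 \frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix},\quad
 \frac2{\sqrt5}\begin{pmatrix}\sin\frac\pi5&\sin\frac{2\pi}5\\[2pt]
 \sin\frac{2\pi}5&-\sin\frac\pi5\end{pmatrix},\quad
 \frac1{\sqrt5}\begin{pmatrix}1&\sqrt2&\sqrt2\\ \sqrt2&-\varphi&\varphi^{-1}\\
 \sqrt2&\varphi^{-1}&-\varphi\end{pmatrix}. \label{blocks}
\end{equation}
These are the level 3 doublet, the level 5 doublet with spins $\pm1/5$, and the
level 5 triplet with spins $0,\pm1/5$. The element $-1$ acts as $-1$ on the doublets
and as $+1$ on the triplet. Our spins differ from those of the linear representation
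by a common shift. This shift has no 5-component, because the determinant of a
subrepresentation is a character of order dividing 24.

We also need the \emph{dyadic} doublets, which are irreducible representations of the
2-group. Their projective image is dihedral. If the spin difference $\delta$ has order
at least 4, then $T$ is a rotation, and $TL$ and $L$ are reflections. The eigenvalues
of $L$ are then opposite, and its eigenvectors have equal weight on the two spins.
By (\ref{Shat}), the diagonal and off-diagonal entries of $\hat S$ have moduli
$|\cos\pi\delta|$ and $|\sin\pi\delta|$.

Two facts relate different blocks. First, the element $(TL)^2=-1$ acts as a scalar on
$W$, and all blocks share the eigenvalue $t_0^2$ of $L$. Suppose that two blocks have
one-dimensional $\pi_2$. Then the ratio of their values of $\pi_2(T)$ is $\pm1$ if
their odd factors represent $-1$ by the same sign, and is $\pm i$ otherwise. We call
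this the \emph{parity rule}.

Second, let $P$ be the diagonal matrix that equals $-1$ modulo the odd part of $N$ and
$+1$ modulo the power of 2 in $N$. By (i) it permutes the $e_\alpha$ up to sign.
Suppose that $W$ has two blocks, on which $P$ acts with opposite signs. Then $e_0$ is
not an eigenvector of $P$, so
\begin{equation}
 e_0=(v+v')/\sqrt2,\qquad e_1=(v-v')/\sqrt2 , \label{mix}
\end{equation}
with unit vectors $v$ and $v'$ in the two blocks. Let $g$ and $g'$ be the moduli of the
corresponding diagonal entries of $\hat S$. The condition $d_1\geq1$ gives
$\hat S_{00}=|g-g'|/2$ and $\hat S_{01}=(g+g')/2$.

\subsection{The 2-walls and 3-walls}

Suppose that there are two labels, with spins differing by $3/8$. The parity rule
forces them into one dyadic doublet. Then $d=1+\sqrt2$ and $\theta^2=-1$, which are
the data of SO(3)$_3$. This applies to the 2-wall of $G_2$, with spins 35 and 80. We
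thus recover the topological theory proposed in \cite{CHO,DG}.\footnote{That proposal
also contains a sigma model on a circle, which lies outside assumption (A).} This also
tests the sign of the $1/2$ in Sec.~II. The opposite sign would give a spin difference
of $7/24$, which violates the projection rule.

For $E_6$ with $k$ prime to 3, the center lines form a modular $\Z_3$ theory. It
factors out and leaves the neutral states. For $k=2$ the neutral spins are $16/24$ and
$1/24$, and the charged spins are shifted from these by $-1/3$. The wall is therefore
U(1)$_3\times$SO(3)$_3$.

The 2-wall of $E_7$ was identified in Sec.~III. The projection rule sends its spin 12
to 28, so the $\Z_3$ anyon has spin $-1/3$. This selects U(1)$_3$.

The 3-wall of $E_8$ has spins $\{1,49,4,76\}$. Two separate level 5 doublets would
violate the parity rule. There is thus a single block, the tensor product of a level 5
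doublet and a dyadic doublet with $\delta=5/8$. The spectrum of $L$ is simple, so the
$e_\alpha$ are product vectors. The data are those of Fib$\,\times\,$SO(3)$_3$.

The 2-wall of $F_4$ has a level 3 doublet $\{10,50\}$ and a singlet $\{100\}$.
Eq.~(\ref{mix}) gives $\hat S_{00}=(1-1/\sqrt3)/2$. The dimensions are
$1,\ 2+\sqrt3,\ 1+\sqrt3$, with $\theta^2=1,\ 1,\ e^{-2\pi i/3}$. These are the data of
SO(3)$_{-5}$.

The 3-wall of $F_4$ has a level 5 triplet $\{35,11,59\}$ and a level 5 doublet
$\{29,101\}$. Now $L$ has two degenerate eigenspaces. A diagonal matrix with entry 2
modulo 5 exchanges them and commutes with $P$, so (\ref{mix}) holds in both. The vacuum
lies in the one where the diagonal entries of $\hat S$ have opposite signs. Its row
consists of
\begin{equation}
 \frac{\varphi\mp2\sin\frac\pi5}{2\sqrt5},\qquad
 \frac{2\sin\frac{2\pi}5\mp\varphi^{-1}}{2\sqrt5},\qquad \frac1{\sqrt5},
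\end{equation}
which are the numbers $\sqrt{2/5}\,\sin(n\pi/20)$ with $n=1,9,3,7,5$. Apart from
relabelling, no choice remains in the reconstruction. The R spins of SO(3)$_9$ are
$j(j+1)/20$ with $j=\frac12,\ldots,\frac92$. After a common shift they equal
$11,29,59,101,35$ in units of $1/120$. The wall therefore has the data of SO(3)$_9$.

\subsection{The 4-walls}

The 4-wall of $F_4$ has five distinct spins, so $W={\cal K}$. With $s_3=s_5=0$, they
split into the level 3 doublet $\{30,110\}$ and the level 5 triplet $\{60,36,84\}$.
Combining (\ref{blocks}) and (\ref{mix}), we obtain
\begin{equation}
 \hat S=\begin{pmatrix}
 \gamma_-&\gamma_+&\frac1{\sqrt3}&\frac1{\sqrt5}&\frac1{\sqrt5}\\[3pt]
 \gamma_+&\gamma_-&\frac1{\sqrt3}&-\frac1{\sqrt5}&-\frac1{\sqrt5}\\[3pt]
 \frac1{\sqrt3}&\frac1{\sqrt3}&-\frac1{\sqrt3}&0&0\\[3pt]
 \frac1{\sqrt5}&-\frac1{\sqrt5}&0&\frac{\varphi}{\sqrt5}&-\frac1{\varphi\sqrt5}\\[3pt]
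 \frac1{\sqrt5}&-\frac1{\sqrt5}&0&-\frac1{\varphi\sqrt5}&\frac{\varphi}{\sqrt5}
 \end{pmatrix},\qquad
 \gamma_\pm=\frac12\left(\frac1{\sqrt3}\pm\frac1{\sqrt5}\right).
\end{equation}
The dimensions and squared twists are
\begin{align}
 d&=\left(1,\ 4+\sqrt{15},\ 5+\sqrt{15},\ 3+\sqrt{15},\ 3+\sqrt{15}\right),\nonumber\\
 \theta^2&=\left(1,\ 1,\ e^{2\pi i/3},\ e^{4\pi i/5},\ e^{-4\pi i/5}\right).
\end{align}
This is, entry by entry, the first family of data in \cite{CKSY,RSZ}, which we have
called ${\cal X}$. It is realized inside the center of a near-group category of type
$\Z_6+6$, up to Galois conjugation. The spins of the 4-wall of $E_8$ are
$\{50,10,100,4,76\}$. They are obtained from those of $F_4$ by $\ep\to40-\ep$, so that
wall carries $\overline{\cal X}$.

We fixed the relative sign of the two blocks by unitarity, but it can also be computed
from the spins. The expectation values of $T$ in $v$ and $v'$ are
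\begin{equation}
 \tfrac13e^{2\pi i\frac{30}{120}}+\tfrac23e^{2\pi i\frac{110}{120}}=\frac1{\sqrt3},
 \qquad
 \tfrac15e^{2\pi i\frac{60}{120}}+\tfrac25\left(e^{2\pi i\frac{36}{120}}
 +e^{2\pi i\frac{84}{120}}\right)=-\frac1{\sqrt5}.
\end{equation}
They have opposite signs, as required. This condition was not used in finding
Table~\ref{spins}.

For the 4-wall of $E_6$, the center factor is U(1)$_{-3}$. The neutral spins are
$\{17,1,1,10,4\}$ in units of $1/24$. Here $s_3=1$, and 17 lies in a level 3 doublet
$\{1,17\}$. By the parity rule, a one-dimensional block would need a spin equal to 3
modulo 4, and there is none. Hence $\{4,10\}$ is a dyadic doublet with $\delta=1/4$,
and one vector of spin 1 lies outside $W$.

This last vector is not one of the $e_\alpha$, because $\hat S_{0\alpha}\neq0$. Its
$L$-eigenvalue is therefore shared with $W$. That eigenvalue is not $t_0^2$, since the
part of $W$ with eigenvalue $t_0^2$ is already spanned by $e_0$ and $e_1$. Its
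3-component is that of $t_0^2$, so it equals $-t_0^2$. The relation $(TL)^2=-1$ then
shows that the vector is odd under charge conjugation. The two anyons with
$\theta^2=-1$ are thus conjugate to each other. From (\ref{mix}) we find
$\hat S_{00}=(1/\sqrt2-1/\sqrt3)/2$ and
\begin{align}
 d&=\left(1,\ 5+2\sqrt6,\ 3+\sqrt6,\ 3+\sqrt6,\ 4+2\sqrt6\right),\nonumber\\
 \theta^2&=\left(1,\ 1,\ -1,\ -1,\ e^{2\pi i/3}\right).
\end{align}
These are the data of the second family ${\cal Y}$ of \cite{CKSY,RSZ}, which is related
to $\Z_2\times\Z_4+8$. The matrix $\hat S$ agrees as well, except that we have not fixed
the sign of its eigenvalue $\pm i$ on the odd vector.

\section{Discussion}

Under assumptions (A) and (B), we have determined the modular representation on the
periodic torus for every wall of every exceptional SYM theory. Part of the result needs
only (A). For the 2-walls of $F_4$, $E_6$, $E_7$ and $E_8$, the counting of states and
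the action of the center fix the theories in Table~\ref{tqfts} at the level of fusion
rules. This follows from (ii), (iii) and the condensation argument of Sec.~III.

The main evidence for (B) is that the constraints are heavily overdetermined and still
have a solution. For $F_4$ we fixed $V_2$ from the 4-wall, and it then gave the
SO(3)$_5$ theory that (A) independently demands on the 2-wall. Each spectrum in Sec.~IV
led to the data of an existing TQFT, although existence was never imposed. The neutral
spins $\{1,25,40,4\}$ of the 3-wall of $E_7$ likewise equal the R spins of SO(3)$_{-7}$,
up to a shift. The projection rule also holds on walls that we did not use. For example,
the 7-wall of $E_8$ has spins
\[
 \{35,80,6,54,21,69,14,86,56,104,11,59,29,101\},
\]
and these are closed under $s_3=2$ and $s_5=1$.

For the 6-wall of $E_6$, Eq.~(\ref{ext}) gives ten bosonic and ten fermionic states.
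The theory $(E_6)_3$ suggested in \cite{Cox} also has twenty states, but they all have
the same parity. It therefore does not match the vanishing index of this wall. If one
accepts the duality conjectured in \cite{DG}, our results also describe the topological
sector of three-dimensional ${\cal N}=1$ SYM at level $h/2-k$.

The spins have a simple closed form. For simply laced $G$, let $C$ be the Cartan matrix
and let $\Gamma\subset{\rm SU}(2)$ be the McKay group, of order $\sum_i a_i^2$. Then
Table~\ref{spins} is reproduced by
\begin{equation}
 \ep_0=0,\qquad \ep_i=-\frac1{|\Gamma|}\sum_{j=1}^r(C^{-1})_{ij}\,a_j \pmod 1.
 \label{mckay}
\end{equation}
For $E_8$, the nodes with comarks $2,3,4,5,6,4,2,3$ give the sums
$119$, $236$, $350$, $460$, $565$, $380$, $191$, $284$. The rows for $F_4$ and $G_2$ are
the $E_8$ spins at the nodes whose comarks are divisible by 2 and by 3. These are the
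nodes that describe frozen singularities \cite{AW}. For SU($N$), Eq.~(\ref{mckay}) gives
the spins of the Acharya-Vafa theory.

Up to orientation, the numbers (\ref{mckay}) are the Chern-Simons invariants of the flat
bundles on $S^3/\Gamma$ associated with the irreducible representations $\rho_i$ of
$\Gamma$. This fits the picture of a $k$-wall as $k$ M5-branes on $S^3/\Gamma$
\cite{AV,AW}, and the relation between flat connections and anyon spins found in
\cite{CGK}. Neither was used in our derivation. The formula also brings back the
Grassmannian of \cite{RSV}. A set of nodes with total comark $k$ is a $\Gamma$-invariant
$k$-plane in the $h$-dimensional space $\bigoplus_i\rho_i$. The wall states are thus
labelled by the fixed points of $\Gamma$ on $G(k,h)$.

For the walls not covered by Table~\ref{tqfts}, we have not reconstructed the NS data or
proved that a TQFT with the representation (\ref{ext}) exists. Since exotic theories
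appear already at $k=4$, the higher walls of $E_6$, $E_7$ and $E_8$ are a natural place
to look for new ones. A construction of the junction theories would address this
question and would also test (B) directly.

\end{document}
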